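\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs,a4wide}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\RR}{\mathscr{R}}
\newcommand{\U}{\mathscr{U}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\scal}{\mathrm{scal}}
\newcommand{\dM}{{\partial M}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\div}{\mathrm{div}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Boundary conditions for scalar curvature on domains with corners}
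\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The deformation principle of B\"ar and Hanke lowers the mean curvature of a smooth boundary while keeping the boundary metric and a strict lower scalar curvature bound.
We extend it to boundaries with corners of any codimension, which need be neither simple nor convex.
The dihedral angles may be increased at the same time, the metrics on all faces stay fixed, and the boundary inequalities need not be strict.
The result holds for compact families and in relative form.

For manifolds with corners we obtain weak homotopy equivalences between spaces of metrics.
In particular, mean convex faces and dihedral angles at most $\pi/m$ can be traded for smoothness under reflection in the faces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The mean curvature of a boundary behaves like scalar curvature concentrated on a hypersurface, and the exterior angle along an edge behaves like scalar curvature concentrated in codimension two.
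The first half of this picture is made precise by the doubling construction of Gromov--Lawson \cite[Thm.~5.7]{GL1}, by Miao's smoothing \cite{Miao}, and by the gluing theorem of Brendle--Marques--Neves \cite[Thm.~5]{BMN}.
B\"ar and Hanke \cite[Thm.~3.7]{BH} refined these results to a deformation principle.
In a compact family of metrics with $\scal>\sigma$, the second fundamental form of the boundary can be deformed into any tensor field whose trace is not larger.
The boundary metric and the metric outside a collar do not change.
Frerichs has since treated noncompact boundaries \cite{F1} and other curvature conditions \cite{F2}.
In all these results the boundary is smooth.

Less is known in the presence of corners, although polyhedra are central to the comparison theory of scalar curvature.
Gromov \cite{G1}, \cite[Sec.~11.10]{G2} described how to reflect a mean convex domain with small dihedral angles in its faces and to smooth the result.
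More detailed treatments of repeated doubling are in \cite{Nuchi,Yu}, and He--Li \cite{HL} recently gave a mollification procedure for manifolds assembled from Coxeter chambers.
Li--Mantoulidis \cite{LM} smoothed edge singularities with cone angles at most $2\pi$.
The work closest to ours is that of Carlotto--Li \cite{CL}.
They adapted the B\"ar--Hanke deformation to a face which meets its neighbors at right angles, in corners of codimension two only.
These results concern individual metrics, and they do not prescribe the resulting metric along the whole boundary.

Our main result, Theorem~\ref{master}, is a deformation principle for \emph{polyhedral domains} $M$.
This class contains manifolds with corners, all convex polytopes, and nonconvex Lipschitz polyhedra.
Let $g$ be a metric on $M$ with $\scal_g>\sigma$ and let $G$ be a metric with $\scal_G>\sigma$ along $\dM$.
Suppose that they induce the same metric on each face and that their mean curvatures and dihedral angles satisfy
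\[
H_G\le H_g,\qquad \angle_G\ge\angle_g .
\]
Then $g$ can be changed in an arbitrarily small neighborhood of $\dM$, keeping $\scal>\sigma$, so that it \emph{equals} $G$ near $\dM$.
This can be done continuously in compact families, without changing $g$ when $G=g$.
For smooth boundaries one recovers \cite[Thm.~3.7]{BH}, see Remark~\ref{recover}.
It matters that the two inequalities need not be strict: at corners of codimension three or more the face metrics determine the angles.

On a manifold with corners the same methods show that upper bounds for the dihedral angles can be replaced by equalities without changing the weak homotopy type of the space of metrics (Theorems~\ref{depthtwo} and \ref{angles}).
For angles of the form $\pi/m$ one may even restrict to metrics which are smooth after reflection (Theorem~\ref{reflect}).
This extends the doubling equivalence in \cite[Cor.~4.3]{BH} and gives a family version of Gromov's reflection argument.

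The proof has three parts.
First we let a path of metrics run in the radial direction of a corner stratum, slowly on a logarithmic scale, and add an explicit correction term.
In codimension at least three the correction draws on the curvature of the link, as in the surgery theorems of Gromov--Lawson \cite{GL2} and Chernysh \cite{Ch}.
In codimension two it distributes the curvature released by opening the angle.
Second, we insert $(M,g)$ into an extension of $G$, remove the singularities along the corners by the first step, and mollify what remains, following Miao.
These changes reach slightly beyond $M$.
The third part is a flow which moves them back into the interior and which is adjusted to the boundary inequalities.

Section~\ref{piecewise} sets up piecewise smooth metrics and their smoothing along hypersurfaces.
Section~\ref{deform} contains the deformations along the corners and the main theorem.
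The applications are in Section~\ref{appl}.

\section{Piecewise smooth metrics}\label{piecewise}

Throughout, $K$ is a compact Hausdorff space.
A \emph{family} depends continuously on $\xi\in K$ in the weak $C^\infty$-topology, and we usually suppress $\xi$.
A \emph{path} is a family which in addition depends smoothly on $s\in[0,1]$.
Cut-off functions take values in $[0,1]$ and may depend on $\xi$.
Supports are taken in the product of $K$ with the manifold.

\subsection{Walls and polyhedral domains}

Let $N$ be a manifold without boundary of dimension $n\ge2$ with smooth functions $x_1,\dots,x_q$.
Their zero sets are the \emph{walls}.
A \emph{stratum} is a connected component of a set on which each $x_i$ has a fixed sign in $\{-,0,+\}$.
We assume that every stratum $S$ is a submanifold, of codimension $k$ say, and that a neighborhood of $S$ is identified with a neighborhood of $\{0\}\times S$ in $\R^k\times S$.
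We require that the $x_i$ which vanish on $S$ become nonzero, pairwise nonproportional linear forms on $\R^k$ with common kernel $0$.
Points of this neighborhood are written $(x,y)$.
We only use charts in which the walls are hyperplanes, and we measure distances with a fixed auxiliary metric.

The closures of the strata of codimension $0$, $1$, $2$ are called \emph{chambers}, \emph{facets}, \emph{edges}.
Let $Z_k$ be the union of the strata of codimension at least $k$, a closed set, and put $S_k=Z_k\setminus Z_{k+1}$.
A \emph{thin tube} over a relatively compact subset of $S_k$ is given by $|x|<r_0$, with $r_0$ so small that no further walls are met.
By $\chi(x)$ we denote a cut-off function which equals $1$ near $x=0$ and has sufficiently small support.

\begin{definition}
A \emph{polyhedral domain} is a union $M$ of chambers with compact boundary $\dM$, such that some vector field $e_0$ on $N$ points strictly out of $M$ along every facet contained in $\dM$.
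Smooth tensor fields on $M$ are restrictions of smooth tensor fields on $N$.
\end{definition}

\begin{example}\label{examples}
\begin{enumerate}[(a)]
\item\label{mwc} A manifold with corners, with embedded faces and compact boundary, is a polyhedral domain $\{x_1\ge0,\dots,x_q\ge0\}$ in an open enlargement $N$. Here the $x_i$ are defining functions of the faces.
\item A polyhedron in $\R^n$ whose boundary is compact and locally a Lipschitz graph is a polyhedral domain. The walls are the hyperplanes spanned by its faces. This includes all convex polytopes and their exteriors.
\end{enumerate}
\end{example}

In a small chart, a generic line with direction close to $e_0$ can cross $\dM$ only from the inside to the outside.
Hence $M$ is locally the subgraph of a Lipschitz function in the direction $e_0$.
After scaling $e_0$ we therefore have:
\begin{equation}\label{outward}
\parbox{0.85\textwidth}{If a compactly supported vector field $e$ is $C^0$-close to $e_0$ near $\dM$, then its flow satisfies $\mathrm{dist}(\Phi_\tau(\dM),M)\ge3\tau$ for all small $\tau>0$.}
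\end{equation}

The \emph{depth} of $z\in\dM$ is the rank of the differentials $dx_i(z)$ of those walls which contain a boundary facet through $z$.
The points of depth at least $k$ form a closed union of strata $\partial_kM$.
Near a point of depth $1$ the domain is a half-space.
Near a point of depth $2$ it is a wedge, bounded by two walls.
We then call their functions $x_1,x_2$, with signs chosen so that $x_i$ increases into $M$ across its side of the wedge.
At such a point a metric $g$ has an interior dihedral angle $\angle_g\in(0,\pi)\cup(\pi,2\pi)$.

\begin{lemma}\label{difference}
Let $T$ be a smooth symmetric $2$-tensor field on $M$ which induces zero on each boundary facet.
\begin{enumerate}[(a)]
\item At a point of depth $2$ we have $T=u\,dx_1dx_2$. For any metric $g$ the angle $\angle_{g+sT}$ is constant or strictly monotone in $s$, in a direction which depends only on the sign of $u$.
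\item Along a stratum $S\subset\partial_3M$ we have $T=0$, and the $3$-tensor $\partial T$ vanishes whenever one of its arguments is tangent to $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
A quadratic form which vanishes on $\ker dx_i$ is divisible by $dx_i$.
This gives the form of $T$ in (a) and $T=0$ in (b).

In (a) let $n_1,n_2$ be the unit vectors orthogonal to the edge which point along the two sides of the wedge.
They do not depend on $s$, and $\cos\angle_{g+sT}=g(n_1,n_2)+\frac{su}2\,dx_2(n_1)\,dx_1(n_2)$.
The sign of the last product does not depend on $g$.

In (b) let $Y$ be tangent to $S$.
Clearly $\partial_YT=0$.
Choose three boundary facets with independent differentials $dx_1,dx_2,dx_3$, extend these to a basis of covectors, and take the dual basis.
Any two vectors $V,V'$ of this basis are tangent to a common one of the three facets, and so is $Y$.
Hence $(\partial_VT)(Y,V')=0$.
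\end{proof}

\subsection{Mean curvature and angles}

Let $X$ be either $N$ or a single chamber.
From now on, strata and the sets $Z_k$ are understood to lie in $X$.
A \emph{piecewise tensor} consists of a smooth symmetric $2$-tensor field on each chamber of $X$, such that adjacent chambers induce the same tensor on their common facet.
It is a \emph{piecewise metric} if it is positive definite.
It need not be continuous.

Let $g$ be a piecewise metric.
On a facet, $H_g$ denotes the sum, over the one or two adjacent chambers, of the traces of the second fundamental forms with respect to the interior unit normals $\nu$.
The sign is such that a Euclidean ball has $H>0$.
Similarly, $\partial_\nu\psi$ is the sum of the interior normal derivatives of a continuous piecewise smooth function $\psi$.
On an edge, $\theta_g$ is the sum of the dihedral angles of the adjacent chambers.
At a point in several chambers, facets or edges, an inequality for $\scal$, $H$ or $\theta$ is required for each of them.
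With $\Delta=\div\,\mathrm{grad}$ we have
\begin{equation}\label{conformal}
\begin{aligned}
\scal_{e^{2\phi}g}&=e^{-2\phi}\big(\scal_g-2(n-1)\Delta\phi-(n-1)(n-2)|d\phi|^2\big),\\
H_{e^{2\phi}g}&=e^{-\phi}\big(H_g-(n-1)\partial_\nu\phi\big).
\end{aligned}
\end{equation}
At a metric which is constant on each chamber of a chart, the linearizations of $\scal$ and of $H$ on a facet $\Sigma$ are
\begin{equation}\label{LB}
LY=\div\,\div\,Y-\Delta\,\tr\,Y,\qquad BY=\sum_\nu\big(\div_\Sigma\,Y(\nu,\cdot)-\tfrac12\,\nu(\tr_\Sigma Y)\big).
\end{equation}
For a general metric we use $L$ and $B$ with coefficients frozen at a point $z$.
If $Y(z)=0$, then $H_{g+Y}=H_g+BY$ at $z$.
If also $\partial Y(z)=0$, then $\scal_{g+Y}=\scal_g+LY$ at $z$.

\begin{definition}
A piecewise metric is \emph{tame} if near each $z\in Z_2$ there is a continuous piecewise smooth function $\psi$ with $\partial_\nu\psi(z)>0$ on all facets through $z$.
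\end{definition}

On a single chamber every metric is tame: let the gradient of $\psi$ point into the interior of the tangent cone.
In general, the same $\psi$ works at nearby points and for nearby values of the metric.
Hence, given a tame family and a compact set, a piecewise metric is tame on that set if its value at each point is sufficiently close to the value of some member of the family.

For $y\in S_k$ and $x\in\R^k$ let $E(x,y)\in\R^k\times T_yS_k$ be the component of $(x,0)$ orthogonal to $T_yS_k$, and let $\rho(x,y)$ be its length.
Both are computed with the value of $g$ at $(0,y)$ in the chamber containing $x$.
For $x$ in a facet they depend only on the metric of the facet.
So $E$ and $\rho$ are continuous, and the vector field $E$ is tangent to the walls.
If $g$ is tame and $k\ge2$, then $\ell(x)=d\psi(E(x,y))$ is a continuous function on $\R^k$, linear on each chamber, with
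\begin{equation}\label{ell}
\partial_\nu\ell>0\quad\text{at $(0,y)$ on all facets.}
\end{equation}
This condition on $\ell$ is open and convex.
Using a partition of unity, we choose for any tame path such functions $\ell$ which are continuous in $\xi$ and smooth in $(s,y)$.

\subsection{Smoothing along the walls}

Let $\sigma\colon K\times N\to\R$ be continuous.
We write $a\lesssim b$ if $a\le Cb$ for a positive constant $C$ independent of the small or large parameters under discussion.

\begin{lemma}\label{bump}
Let $C\subset K\times N$ be compact and let $W$ be a neighborhood of $C$.
For $\Lambda\ge1$ and small $\delta>0$ there is a family of smooth functions $\phi$, supported in a fixed compact subset of $W$, such that
\[
|\phi|+|d\phi|\lesssim\Lambda\delta\quad\text{and}\quad\Delta\phi\lesssim\Lambda\delta\quad\text{everywhere,}
\]
and $-\Delta\phi\gtrsim\Lambda$ at the points of $C$ within distance $\delta$ of $Z_1$.
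Here $\Delta$ belongs to any piecewise metric $g$, and the constants depend on $g$ only through bounds for $g$, $g^{-1}$ and $\partial g$.
\end{lemma}

\begin{proof}
Take finitely many cut-off functions $\chi_a$, supported in $W$ and in charts, with $\sum\chi_a\ge1$ on $C$.
For a large constant $c$, let $\gamma$ be an even concave function with $\gamma(0)=0$, with $\gamma''=-\Lambda$ on $[-c\delta,c\delta]$, and with $|\gamma'|\le2c\Lambda\delta$.
Put $\phi=\sum_a\chi_a\sum_i\gamma(x_i)$, where $x_i$ runs through the linear forms of the walls in the $a$-th chart.
Then $\Delta\phi=\sum_a\chi_a\sum_i\gamma''(x_i)|dx_i|^2+O(\Lambda\delta)$.
\end{proof}

We will choose first $\Lambda$ large and then $\delta$ small.
By \eqref{conformal}, the factor $e^{2\phi}$ then raises the scalar curvature near $C\cap(K\times Z_1)$ as much as we like, at an arbitrarily small cost elsewhere.

\begin{lemma}\label{gauge}
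Let $F$ be a family of piecewise metrics on $N$ with $\scal>\sigma$ which are continuous outside a compact set $C\subset K\times S_1$.
Then $F$ can be deformed into a family of continuous piecewise metrics, within any neighborhood of $C$, keeping $\scal>\sigma$ and without changing $H$.
\end{lemma}

\begin{proof}
Use coordinates $(t,y)$ near $S_1$.
Let $\nu_\pm$ be the unit normals of the sides $\pm t\ge0$, both with $dt(\nu_\pm)>0$.
The field $V=(\nu_+-\nu_-)/dt(\nu_-)$ is supported in $C$ and satisfies $1+dt(V)>0$.
Choose $\gamma$ supported in $[0,\delta]$ with $\gamma(t)=t$ near $0$, $|\gamma|\le\delta$ and $-\delta\le\gamma'\le1$.
For $t\ge0$ and $u\in[0,1]$ put $\Psi_u(t,y)=\exp_{(t,y)}(u\gamma(t)V(y))$, using an auxiliary product metric.

The differential $d\Psi_u=\mathrm{id}+u\gamma'\,dt\otimes V+O(\delta)$ is invertible for small $\delta$.
The map $\Psi_u$ preserves $\{t\ge0\}$ and is the identity on $\{t=0\}$ and outside a compact set.
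So it is a diffeomorphism.
We replace $F$ by $\Psi_u^*F$ on this side.
The facet metric and $H$ do not change, and $\scal>\sigma$ persists because points are moved by $O(\delta)$.
Since $d\Psi_1(\nu_-)=\nu_+$, the final metric is continuous.
\end{proof}

The next lemma is a version of Miao's mollification \cite{Miao} for several walls.

\begin{lemma}\label{mollify}
Let $F$ be a family of continuous piecewise metrics on $N$ with $\scal>\sigma$ and $H\ge0$, smooth outside a compact set $C\subset K\times N$.
For each neighborhood $W$ of $C$ there is a family of smooth metrics with $\scal>\sigma$ which equals $F$ outside $W$.
\end{lemma}

\begin{proof}
Choose finitely many cut-off functions $\chi_a$, supported in $W$ and in charts, whose sum is at most $1$ and equals $1$ near $C$.
Let $m_\delta\ge0$ be a radial mollifier of radius $\delta$.
For $u\in[0,1]$ put
\[
F_u=F+u\sum_a\chi_a\,(F*m_\delta-F),
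\]
with the $a$-th convolution taken in the $a$-th chart.
Then $F_1$ is smooth.
The $F_u$ are uniformly Lipschitz and $F_u=F+O(\delta)$.
Outside an $O(\delta)$-neighborhood of $Z_1$ they are $O(\delta)$-close to $F$ in $C^2$.

We claim that $\scal_{F_u}$ is bounded below independently of $\delta$ and $u$.
Up to bounded terms, it is obtained by applying the principal part of $\scal$ at $F_u$ to $u\sum\chi_a\,(\partial^2F)*m_\delta$.
The jump of $\partial F$ across the wall $x_i=0$ has the form $dx_i\otimes Y_i$.
So the distribution $\partial^2F$ is a bounded function plus the measures $dx_i\otimes dx_i\otimes Y_i\,\delta_0(x_i)$.
By \eqref{LB}, the principal part frozen at a point of the wall sends $dx_i\otimes dx_i\otimes Y_i$ to
\[
-|dx_i|^2\,\tr_\Sigma Y_i=2|dx_i|\,H_F\ge0 .
\]
Freezing the coefficients at the point of integration changes them by $O(\delta)$, and the integral of $m_\delta$ over a wall is $O(1/\delta)$.
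The claim follows.

Apply Lemma~\ref{bump} to the support of $\sum\chi_a$, with a multiple of $\delta$.
For large $\Lambda$ and small $\delta$, all metrics $e^{2u\phi}F$ and $e^{2\phi}F_u$ have $\scal>\sigma$.
The family $e^{2\phi}F_1$ is as required.
\end{proof}

\section{Deformations in the presence of corners}\label{deform}

\subsection{The linearized problem}

We write $D=\rho\,\frac{d}{d\rho}$.

\begin{lemma}\label{profile}
There is a constant $C_0$ with the following property.
For each $\eps\in(0,1)$ there are smooth functions $v,w\ge0$ with compact support in $(0,\eps)$ and $\int_0^\infty w\,\frac{d\rho}\rho=1$ such that every $\rho>0$ satisfies one of the following:
\begin{enumerate}[(i)]
\item\label{core} $w=v+Dv$ near $\rho$, and $w\le\eps$, $Dw\ge-\frac12w$, and $|D^jv|\le C_0w$ for $0\le j\le3$;
\item\label{tail} $|D^jv|+|D^jw|\le\eps\rho^2$ for $0\le j\le3$.
\end{enumerate}
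\end{lemma}

\begin{proof}
Let $w_*$ be the multiple of $\rho^3(1+\rho)^{-7/2}$ with $\int w_*\frac{d\rho}\rho=1$, and let $v_*(\rho)=\rho^{-1}\int_0^\rho w_*$.
Then $w_*=v_*+Dv_*$ and $Dw_*\ge-\frac12w_*$.
Moreover $v_*\lesssim w_*$ and $|D^jw_*|\lesssim w_*$, so $|D^jv_*|\le C_0w_*$.
These relations and the value of the integral are preserved if we replace $w_*$ by $\frac1R\int_0^Rw_*(e^u\rho/\delta)\,du$, and likewise $v_*$.
The new $w_*$ is at most $1/R$, and we take $R=2/\eps$.

As $\delta\to0$, the new functions and their derivatives tend to zero on $[\eps/2,\eps]$.
For fixed $\delta$, they and their $D$-derivatives are $O(\rho^3)$ as $\rho\to0$.
So we can cut them off inside $[\eps/2,\eps)$ and near $0$ in such a way that \ref{tail} holds there with $\eps/2$ in place of $\eps$, and the integral remains at least $\frac12$.
Finally we normalize the integral.
\end{proof}

Put $\Omega(\rho)=\int_\rho^\infty w(r)\,\frac{dr}{r}$.
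This function decreases from $1$ near $0$ to $0$ on $[\eps,\infty)$, and $D\Omega=-w$.

For the next lemma and proposition we fix $k\ge2$, a path $G_s$ of tame piecewise metrics on $X$, and a cut-off function $\zeta$ with compact support in $K\times S_k$.
We assume that on a thin tube over a neighborhood of $\supp\zeta$
\begin{equation}\label{factor}
\partial_sG_s=\zeta(y)^2\,T_s
\end{equation}
for a path of piecewise tensors $T_s$.
If $k=2$ we also assume that the derivative $\dot\theta$ of $\theta$ at $G_s$ in the direction $T_s$ is positive on $\supp\zeta$.

The quantities $E$, $\rho$, $\ell$ are formed with $G_s$ and hence depend on $(s,x,y)$.
Call a function or tensor $A$ on the punctured tube \emph{conical} if, on each chamber, its components are smooth functions of $(s,y,x/|x|,|x|)$ up to $|x|=0$.
Given $s_0$ and $y_0$, let $A^0$ be the function of $x/|x|$ obtained by setting $s=s_0$, $y=y_0$ and $|x|=0$.
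Put $\rho^0(x)=\rho(s_0,x,y_0)$.
For the metric $G^0$, each chamber is the product of $T_{y_0}S_k$ with a Euclidean cone with radial function $\rho^0$.

\begin{lemma}\label{model}
There are conical piecewise tensors $Y_0,Y_1$ and a constant $c_0>0$, all independent of $\eps$, with the following property.
For all $s_0\in[0,1]$ and $(\xi,y_0)\in\supp\zeta$, the tensor
\[
Y=\Omega(\rho^0)\,T^0+v(\rho^0)\,Y_0^0+Dv(\rho^0)\,Y_1^0
\]
satisfies, with respect to $G^0$ and wherever $\rho^0$ is in case~\ref{core},
\[
LY\ge c_0\,w(\rho^0)/(\rho^0)^2,\qquad BY\ge c_0\,w(\rho^0)/\rho^0 .
\]
If $k\ge3$, then $Y_0$ and $Y_1$ are combinations of $G_s$ and $G_s(E,\cdot)^2$.
\end{lemma}

\begin{proof}
The one-form $\omega=G_s(E,\cdot)/\rho$ is conical, its restrictions to a facet from the two sides agree, and $\omega^0=d\rho^0$.
In the computations we drop the superscript $0$.
In case~\ref{core} we have $|Dw|+|D^2w|\lesssim w$.

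\emph{The case $k\ge3$.}
We put $Y_0=Y_1=\Lambda_2\,\omega^2-\Lambda_1(\ell/\rho)\,G_s$, so that $Y=\Omega T+\Lambda_2w\,d\rho^2-\Lambda_1w(\ell/\rho)G$.
We have $L(\Omega T)=O(w/\rho^2)$ and $B(\Omega T)=O(w/\rho)$.
The normal derivatives of $\rho$ vanish on the facets, so \eqref{conformal} gives
\[
B\big(-w(\ell/\rho)G\big)=\tfrac{n-1}2\,\frac w\rho\,\partial_\nu\ell,\qquad L\big(-w(\ell/\rho)G\big)=O(w/\rho^2).
\]
A metric $A(\rho)\,d\rho^2+\rho^2g_{S^{k-1}}$ has totally geodesic facets and scalar curvature
\[
(k-1)\rho^{-2}\big((k-2)(1-A^{-1})+A^{-2}DA\big).
\]
Hence
\[
B(w\,d\rho^2)=0,\qquad L(w\,d\rho^2)=(k-1)\,\frac{(k-2)w+Dw}{\rho^2}\ge\frac w{\rho^2}.
\]
By \eqref{ell} and compactness it suffices to choose first $\Lambda_1$ and then $\Lambda_2$ large.

\emph{The case $k=2$.}
The normal cone has total angle $\theta$ and consists of sectors bounded by $p$ rays in all.
It is a single sector, with $p=2$, if $X$ is a chamber.
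Let $\vartheta\in[0,\theta]$ be the angle measured from a fixed ray, which is a boundary ray in that case.
Put $e_\vartheta=\rho^{-1}\partial_\vartheta$.
For a tensor $Y$ independent of $y$ write
\begin{gather*}
a_Y=Y(\partial_\rho,\partial_\rho),\quad b_Y=Y(\partial_\rho,e_\vartheta),\quad c_Y=Y(e_\vartheta,e_\vartheta),\quad d_Y=\tr_{T_{y_0}S_2}Y,\\
q_Y=(D+1)b_Y-\tfrac12\partial_\vartheta(a_Y+d_Y).
\end{gather*}
In polar coordinates, \eqref{LB} reads
\begin{equation}\label{polar}
\rho^2LY=2\partial_\vartheta q_Y+Da_Y-(D^2+D)c_Y-D^2d_Y,\qquad \rho\,BY=[q_Y].
\end{equation}
Here $[q]$ is the value of $q$ on the sector following a ray minus its value on the sector preceding it, and a missing sector contributes $0$.

Let $a,b,c,d$ be the components of $T$, which is constant on each sector.
Then $\partial_\vartheta a=2b$, $\partial_\vartheta d=0$, and $\dot\theta=\frac12\int_0^\theta(c-a)\,d\vartheta$.
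Put
\[
\mu=\frac{2\dot\theta}{\theta+2p}>0,\qquad\kappa=\frac1\theta\int_0^\theta(c+d)\,d\vartheta .
\]
On the $i$-th sector, $i\ge1$, define
\[
Q_0=i\mu+\frac12\int_0^\vartheta(\mu-c+a),\qquad Q_1=\frac12\int_0^\vartheta(\kappa-c-d).
\]
The choice of $\mu$ and $\kappa$ gives $[Q_0]=\mu$ and $[Q_1]=0$ on every ray, including the first and the last.
Let $\omega'=\rho\,d_x\vartheta$, where $d_x$ is the differential in $x$ only.
This form restricts to zero on all facets.
Hence
\[
Y_0=-\kappa\,\omega^2+2(b+Q_0)\,\omega\omega',\qquad Y_1=-\kappa\,\omega^2+2Q_1\,\omega\omega'
\]
are conical piecewise tensors.
Using $(D+1)v=w$ we find $a_Y=\Omega a-\kappa w$ and $q_Y=wQ_0+(Dw)Q_1$.
Now \eqref{polar} gives $\rho\,BY=\mu w$ and
\[
\rho^2LY=w\,(2Q_0'+c-a)+Dw\,(2Q_1'+c+d-\kappa)=\mu w .\qedhere
\]
\end{proof}

\subsection{Deformations along the corner strata}

\begin{proposition}\label{onestratum}
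For small $\eps>0$ there are families of piecewise metrics $F_{t,\lambda}$, smooth in the parameters $t,\lambda\ge0$ with $t+\lambda\le1$, and $[0,1]$-valued functions $s_{t,\lambda}$ on a tube $U_\eps$ of radius $O(\eps)$ over $\supp\zeta$, such that:
\begin{enumerate}[(a)]
\item\label{ends} $F_{t,0}=G_t$, while $F_{t,\lambda}=G_t$ outside $U_\eps$ and $F_{t,\lambda}=G_{t+\lambda}$ near $\supp\zeta$;
\item\label{mono} $s_{t,1-t}$ is nondecreasing in $t$;
\item\label{est} at each $z\in U_\eps$, the metric $F=F_{t,\lambda}$ and the number $s=s_{t,\lambda}(z)$ satisfy
\[
F=G_s+O(\eps),\qquad\scal_F\ge\scal_{G_s}-O(\eps),\qquad H_F\ge H_{G_s}-O(\eps),\qquad\theta_F=\theta_{G_s}.
\]
\end{enumerate}
The constants are independent of $\eps,\xi,t,\lambda$ and $z$.
\end{proposition}

\begin{proof}
Define $s=s_{t,\lambda}(x,y)$ by
\begin{equation}\label{implicit}
s=t+\lambda\,\Omega(\rho(s,x,y)).
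\end{equation}
The right side lies in $[0,1]$ and its $s$-derivative is $-\lambda w\,\partial_s\log\rho=O(\eps)$.
So there is a unique solution.
It is continuous, smooth on each chamber, and smooth in $(t,\lambda)$.
For $\lambda=1-t$ we get $(1+O(\eps))\,\partial_ts=1-\Omega\ge0$, which is \ref{mono}.
Over $\supp\zeta$ put
\[
F=G_s+\lambda\zeta^2\big(v(\rho)Y_0+Dv(\rho)Y_1\big),
\]
with everything evaluated at $s=s(x,y)$.
By \eqref{factor} this extends smoothly by $G_t$, and \ref{ends} holds.
Clearly $F=G_s+O(\eps)$.

If $k=2$, the only edge in the tube is $x=0$, and near it $F=G_{t+\lambda}$.
If $k\ge3$, then $F$ is a combination of $G_s$ and $G_s(E,\cdot)^2$.
The conormals of the walls through a point annihilate $E$, so their inner products change by a common factor.
In both cases $\theta_F=\theta_{G_s}$.

It remains to estimate the curvatures at a point $z_0=(x_0,y_0)$ with $r=|x_0|>0$.
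Let $s_0$, $\zeta_0$, $\rho_0$, $w_0$ be the values of $s$, $\zeta$, $\rho$, $w(\rho)$ at $z_0$.
Then $\rho_0$ is comparable to $r$, and $r\lesssim\eps$.
On each chamber we use the seminorm
\[
\|A\|=\big(|A|+r|\partial A|+r^2|\partial^2A|\big)(z_0),
\]
which is submultiplicative up to a constant.
Put $A=F-G_{s_0}$.
The scalar curvature is linear in the second and quadratic in the first derivatives of the metric, and $H$ is linear in the first derivatives.
So, with $L$ and $B$ taken for $G^0$, we have at $z_0$
\begin{equation}\label{taylor}
\begin{aligned}
\scal_F-\scal_{G_{s_0}}&=LA+r^{-2}\,O\big(\|A\|^2+r\|A\|\big),\\
H_F-H_{G_{s_0}}&=BA+r^{-1}\,O\big(\|A\|^2+r\|A\|\big),
\end{aligned}
\end{equation}
provided $\|A\|$ is small.
In case~\ref{tail} of Lemma~\ref{profile}, differentiating \eqref{implicit} twice gives $\|s-s_0\|\lesssim\eps r^2$.
Hence $\|A\|\lesssim\eps r^2$, and \ref{est} follows.

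In case~\ref{core} the same differentiation gives $\|s-s_0\|\lesssim\lambda w_0$.
Therefore each conical quantity, evaluated at $s=s(x,y)$, differs from its frozen version by $O(w_0+r)=O(\eps)$ in the seminorm.
This applies to $\log(\rho/|x|)$.
Since $\rho=\rho^0$ at $z_0$, the chain rule yields
\[
\|u(\rho)-u(\rho^0)\|\lesssim\eps w_0\qquad\text{for }u\in\{\Omega,v,Dv\}.
\]
Moreover $\|\zeta^2-\zeta_0^2\|\lesssim r\zeta_0+r^2$, and \eqref{factor} and \eqref{implicit} give
\[
G_s-G_{s_0}=\lambda\zeta^2\big(\Omega(\rho)-\Omega(\rho_0)\big)\int_0^1T_{s_0+u(s-s_0)}\,du .
\]
With $Y$ from Lemma~\ref{model} and $\mathcal E=\lambda w_0\,(\eps\zeta_0^2+r\zeta_0+r^2)$ we obtain
\[
\big\|A-\lambda\zeta_0^2\,(Y-\Omega(\rho_0)T^0)\big\|\lesssim\mathcal E,\qquad\|A\|\lesssim\lambda w_0(\zeta_0^2+r^2),\qquad\|A\|^2+r\|A\|\lesssim\mathcal E .
\]
The operators $L$ and $B$ annihilate the piecewise constant tensor $\Omega(\rho_0)T^0$.
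By \eqref{taylor} and Lemma~\ref{model}, both $r^2(\scal_F-\scal_{G_{s_0}})$ and $r(H_F-H_{G_{s_0}})$ are at least
\[
\lambda w_0\big(c_0\zeta_0^2-C(\eps\zeta_0^2+r\zeta_0+r^2)\big).
\]
If $C\eps\le c_0/2$, completing the square shows that this is at least $-C'w_0r^2\ge-C'\eps r^2$.
\end{proof}

Now fix a continuous function $\sigma$ on $K\times X$ and a continuous function $h$ on each facet.
A family of piecewise metrics is \emph{good} on a subset of $K\times X$ if $\scal>\sigma$ and $H>h$ there.
We write $\supp\partial_sG$ for the closure of the set of $(\xi,z)$ at which $\partial_sG_s\ne0$ for some $s$.

\begin{proposition}\label{corners}
Let $G_s$ be a path of tame piecewise metrics on $X$ for which $\theta_{G_s}$ is nondecreasing in $s$.
Suppose that $\supp\partial_sG\cap(K\times Z_2)$ is a compact subset of an open set $W\subset K\times X$ on which $G_0$ and $G_1$ are good.

Then $G_0$ can be deformed into a family which equals $G_1$ near $K\times Z_2$.
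The deformation is stationary outside a compact subset of $W$, is good on $W$, and satisfies $\theta\le\theta_{G_1}$ throughout.
\end{proposition}

\begin{proof}
For $k=n,\dots,2$ we assume that $\supp\partial_sG$ misses $K\times Z_{k+1}$.
We replace the path by one which satisfies the same hypotheses, has the same endpoint $G_1$, and whose support misses $K\times Z_k$.
The new initial family will arise from the old one by a deformation of the required kind.
After the step $k=2$ the proposition is proved.

\emph{Making the path good along $S_k$.}
The set $C=\supp\partial_sG\cap(K\times S_k)$ is compact.
Choose cut-off functions $\zeta_1,\zeta_2,\zeta$ on $K\times S_k$ with compact supports in $W$, such that $\zeta_1=1$ near $C$ and each of the others equals $1$ near the support of its predecessor.
For $s$ near $0$ or $1$, the family $G_s$ is good on $\supp\zeta$.
Choose a cut-off function $\beta(s)$ with $\beta(0)=\beta(1)=0$ which equals $1$ for the remaining $s$.
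Multiply $G_s$ by $e^{2\phi_s}$, where
\[
\phi_s=-\beta(s)\,\chi(x)\,\big(\Lambda_1\zeta_1\ell+\Lambda_2\zeta_2|x|^2\big).
\]
Along $S_k$ this increases $H$ by $(n-1)\beta\Lambda_1\zeta_1\partial_\nu\ell$.
The term with $\Lambda_1$ changes $\scal$ only on $\supp\zeta_1$, by $\beta\cdot O(\Lambda_1+\Lambda_1^2)$.
The term with $\Lambda_2$ increases $\scal$ by a positive multiple of $\beta\Lambda_2\zeta_2$.
Near the points of $\supp\zeta\setminus C$ the old path is constant and hence good.
So if first $\Lambda_1$ and then $\Lambda_2$ is large, every $G_s$ becomes good on $\supp\zeta$.
The endpoints, the angles and tameness are unaffected.
On a sufficiently thin tube, $\partial_sG_s$ is supported in the interior of $\{\zeta=1\}$.
Thus \eqref{factor} holds with $T_s=\partial_sG_s$.

\emph{Making the angle strictly increasing if $k=2$.}
In each sector, bounded by $x_1=0$ and $x_2=0$ say, add $\chi(x)\,u(s,y)\,dx_1dx_2$ to $G_s$.
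This preserves the facet metrics, and the cosine of the angle of the sector is a nonconstant affine function of $u$.
We determine $u$ so that this angle drops by $\eps_0(1-s)\zeta^2$.
For small $\eps_0>0$, tameness and goodness persist and $G_1$ is unchanged.
Letting $\eps_0$ grow from $0$ deforms $G_0$ in the required way.
Where the previous path is constant, $u$ is a smooth function of $y$ and $\eps_0(1-s)\zeta^2$.
The chain rule then gives \eqref{factor} with $\dot\theta\ge\eps_0$ there.
In the interior of $\{\zeta=1\}$ the same holds with $T_s=\partial_sG_s$.
These two definitions of $T_s$ agree on the overlap.

\emph{The new path.}
Apply Proposition~\ref{onestratum}.
For small $\eps$ we have $U_\eps\subset W$, and by \ref{est} all $F_{t,\lambda}$ are tame and are good on $U_\eps$.
The families $F_{0,\lambda}$, $\lambda\in[0,1]$, form a deformation of $G_0$ of the required kind.
The path $t\mapsto F_{t,1-t}$ joins $F_{0,1}$ to $G_1$.
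It is constant near $K\times Z_k$ by \ref{ends}, and it agrees with $G_t$ outside $U_\eps$.
Its angles are nondecreasing by \ref{mono} and \ref{est}.
\end{proof}

\subsection{The deformation theorem}

Let $M\subset N$ be a polyhedral domain.
For a smooth metric on $M$ or $N$, the symbol $H$ on a boundary facet will mean the mean curvature with respect to the normal pointing into $M$.

\begin{lemma}\label{shift}
Let $G$ be a family of smooth metrics on $N$ and let $g=G+T$ be a family of smooth metrics on $M$, where $T$ induces zero on the boundary facets.
Put $K_0=\{\xi\mid T(\xi)=0\}$.
Let $j\colon K\times\dM\to\R$ be continuous, and positive wherever $T$ vanishes.
Let $e_0$ have compact support in an open neighborhood $U\subset N$ of $\dM$.

Then there are families of vector fields $e$ on $N$ and of symmetric tensor fields $T'$ on $M$, compactly supported in $U$, such that:
\begin{enumerate}[(a)]
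\item $e$ is as $C^0$-close to $e_0$ as we wish;
\item $T'$ induces zero on the boundary facets, vanishes on $\partial_2M$, and vanishes for $\xi$ near $K_0$;
\item\label{Jdot} if $\Phi_\tau$ is the flow of $e$ and $G^\tau=(\Phi_\tau)_*G$, then on all boundary facets
\[
J:=\tfrac d{d\tau}\big|_{\tau=0}\big(H_{G^\tau+T+\tau T'}-H_{G^\tau}\big)>-j .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $e=e_0$ and $T'=0$.
For $\xi\in K_0$ we have $J=0$ and $j>0$, and this will remain so.

We first achieve \ref{Jdot} on $\partial_3M\cap Z_k$ for $k=n,\dots,3$.
By Lemma~\ref{difference}(b) we have $T=0$ and $j>0$ on $\partial_3M$.
If \ref{Jdot} holds on $\partial_3M\cap Z_{k+1}$, then the set where it fails on $\partial_3M\cap Z_k$ is compact in $K\times S_k$.
Let $\zeta$ be a cut-off function with compact support in $K\times(\partial_3M\cap S_k)$ which equals $1$ on this set.

On a stratum $S\subset\partial_3M$, the difference $H_{G^\tau+T}-H_{G^\tau}=BT$ is a contraction of $\partial T$ and the unit conormal of the facet.
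By Lemma~\ref{difference}(b) it depends on $G^\tau$ only through the inner product on the conormal bundle of $S$.
Let $\gamma$ be the $k\times k$ matrix of this inner product for $G$, and let $\dot\gamma$ be the corresponding block of the Lie derivative $\mathcal L_e(G^{-1})$.
Then $J$ is a linear function of $\dot\gamma$.
Add to $e$ the $\R^k$-valued field $\frac12\chi(x)\zeta(y)\,\dot\gamma\gamma^{-1}x$.
It vanishes near $Z_{k+1}$ and is $C^0$-small if $\chi$ has small support.
Along $S$ it replaces $\dot\gamma$ by $(1-\zeta)\dot\gamma$, hence $J$ by $(1-\zeta)J$, which is greater than $-j$.

Now fix $e$.
The set where \ref{Jdot} fails on $\partial_2M$ is compact in $(K\setminus K_0)\times(\partial_2M\setminus\partial_3M)$.
Choose finitely many cut-off functions $\chi_a$ whose sum is positive on it, supported away from $K_0$ and in charts in which $M$ is a wedge.
Put
\[
T'=-\Lambda\sum_a\chi_a\,(x_1\,dx_2^2+x_2\,dx_1^2).
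\]
This tensor induces zero on the boundary facets and vanishes on $\partial_2M$.
By \eqref{LB}, at the points of $\partial_2M$ in a facet $\Sigma\subset\{x_1=0\}$, the $a$-th term increases $J$ by $\frac12\Lambda\chi_a|dx_1|\,\tr_\Sigma(dx_2^2)$.
The same holds with the indices exchanged.
So \ref{Jdot} holds on $\partial_2M$ for large $\Lambda$.

The set where \ref{Jdot} still fails is compact in $(K\setminus K_0)\times(\dM\setminus\partial_2M)$.
We treat it in the same way, adding terms $-\Lambda'\chi_a\,x_1\,g$ to $T'$ in charts in which $M=\{x_1\ge0\}$.
Each of them increases $J$ by $\frac{n-1}2\Lambda'\chi_a|dx_1|$.
\end{proof}

Let $\sigma\colon M\to\R$ be continuous.
Let $\RR(M)$ be the space of smooth metrics on $M$ and $\RR_{>\sigma}(M)$ the subspace where $\scal>\sigma$.

\begin{theorem}\label{master}
Let $M$ be a polyhedral domain of dimension $n\ge2$ and let $K$ be a compact Hausdorff space.
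Let
\[
g\colon K\to\RR_{>\sigma}(M)\qquad\text{and}\qquad G\colon K\to\RR(M)
\]
be continuous, and assume for all $\xi\in K$:
\begin{enumerate}[(i)]
\item $g(\xi)$ and $G(\xi)$ induce the same metric on each boundary facet;
\item $H_{G(\xi)}\le H_{g(\xi)}$ on each boundary facet;
\item $\angle_{G(\xi)}\ge\angle_{g(\xi)}$ at all points of depth $2$;
\item $\scal_{G(\xi)}>\sigma$ along $\dM$.
\end{enumerate}
Then for each neighborhood $\U$ of $\dM$ there is a continuous map $f\colon K\to\RR_{>\sigma}(M)$ such that:
\begin{enumerate}[(a)]
\item $f(\xi)=G(\xi)$ on a neighborhood of $\dM$ which is independent of $\xi$;
\item $f(\xi)=g(\xi)$ on $M\setminus\U$;
\item $f(\xi)=g(\xi)$ whenever $G(\xi)=g(\xi)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $\U$ is open.
After interpolating between $G$ and $g$ with a cut-off function, we may also assume that $T=g-G$ has compact support in $\U$.
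Put $K_0=\{\xi\mid T(\xi)=0\}$.
Extend $\sigma$ continuously to $N$.
Extend $G$ by Stein's linear extension operator for Lipschitz domains, which is bounded in every $C^k$-norm \cite[Ch.~VI, Thm.~5]{Stein}.
After shrinking $N$ around $M$, the extension is a family of metrics with $\scal_G>\sigma$ outside the interior of $M$.
Choose a relatively compact open set $U\subset N$ which contains $\dM$ and the support of $T$ and satisfies $U\cap M\subset\U$.
We may assume that $e_0$ has compact support in $U$.

\emph{Step 1: A piecewise metric with strictly positive mean curvature near $\dM$.}
For small $\tau>0$ let $O$ be the open $\tau/2$-neighborhood of $\dM$ in $N$.
Choose a cut-off function $\chi_\tau$ which equals $1$ on $O$, is supported in the $\tau$-neighborhood of $\dM$, and satisfies $|\partial^i\chi_\tau|\lesssim\tau^{-i}$ for $i\le2$.
With a fixed compactly supported cut-off function $\chi$ on $\R$, equal to $1$ near $0$, put
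\[
b_\tau=\chi_\tau\sum_i|x_i|\,\chi(x_i/\tau).
\]
On each chamber $|\partial^ib_\tau|\lesssim\tau^{1-i}$ for $i\le2$.
If a piecewise metric is continuous across a facet in the wall $x_i=0$, then $\partial_\nu b_\tau=2\chi_\tau|dx_i|$ there.

Let $\eta>0$ and put $\phi=-\eta\tau b_\tau$.
For $e$ and $T'$ as in Lemma~\ref{shift}, still to be chosen, and $u\in[0,1]$, consider the piecewise metrics on $N$ given by
\[
\Gamma_u=\begin{cases}e^{2\phi}\big(G^\tau+u(T+\tau T')\big)&\text{on }M,\\ e^{2\phi}\,G^\tau&\text{on the other chambers.}\end{cases}
\]
Put $\sigma^\tau=\sigma\circ\Phi_\tau^{-1}$.
As $\tau\to0$, we have $G^\tau\to G$ and $G^\tau+T+\tau T'\to g$ smoothly and $\sigma^\tau\to\sigma$ uniformly.
The $C^2$-norm of $\phi$ on the chambers is $O(\eta)$, and its support shrinks to $\dM$.
So we can fix $\eta$, independently of $e$ and $T'$, such that the following holds for all small $\tau$:
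we have $\scal_{\Gamma_1}>\sigma^\tau$ on $N$, and the metrics $e^{2u\phi}G^\tau$ have $\scal>\sigma^\tau$ on the closed $\tau$-neighborhood of $\dM$.

The jump of $e^{-2\phi}\Gamma_1$ across $\dM$ is $T+\tau T'$, and $db_\tau$ is bounded.
Hence there are constants $c_1,C_1>0$, again independent of $e$ and $T'$, such that for this metric and small $\tau$
\[
(n-1)\,\partial_\nu b_\tau\ge c_1-C_1|T|\qquad\text{on the boundary facets.}
\]
We choose $e$ and $T'$ by Lemma~\ref{shift} with $j=\eta(c_1-C_1|T|)$, and so that \eqref{outward} applies.
On the boundary facets, \eqref{conformal} and assumption (ii) give
\[
e^\phi H_{\Gamma_1}\ge H_g-H_G+\tau(J+j)-O(\tau^2)>0
\]
for small $\tau$.
On all other facets, $H_{\Gamma_u}$ is a positive multiple of $\chi_\tau$.
We fix $\tau$ so small that all of this holds and the $3\tau$-neighborhood of $\dM$ lies in $U$.
Then $\Gamma_1$ satisfies
\begin{equation}\label{star}
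\scal>\sigma^\tau\text{ and }H\ge0\text{ on }N,\qquad H>0\text{ on }O.
\end{equation}
From now on goodness refers to $\sigma^\tau$ and $h=0$.
The family $\Gamma_0$ is continuous and is good on $K\times O$.

For $\xi\in K_0$ all $\Gamma_u$ coincide.
By compactness, all $\Gamma_u$ satisfy \eqref{star} for $\xi$ in an open neighborhood $K_1$ of $K_0$.
Choose a continuous $\beta\colon K\to[0,1]$ which vanishes near $K_0$ and equals $1$ outside $K_1$.
Then $\Gamma_\beta$ satisfies \eqref{star} for all $\xi$.

\emph{Step 2: Removing the singularities along $Z_2$.}
Let $K'$ be an open neighborhood of $\supp\beta$ whose closure misses $K_0$.
Let $\psi$ be a cut-off function with compact support in $O$ which equals $1$ near $\dM$.
The path $\Gamma_{(1-s\psi)\beta}$ starts at $\Gamma_\beta$ and ends at a continuous family.
This final family has $H>0$ on $O$.
It is good on $K\times O$ except possibly on a compact subset of $K'\times(O\cap\mathring M)$.
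Apply Lemma~\ref{bump} to this subset.
We obtain smooth functions $\phi'$, compactly supported in $K'\times(O\cap\mathring M)$, for which the path
\[
P_s=e^{2s\phi'}\,\Gamma_{(1-s\psi)\beta}
\]
ends at a family which is good on $K\times(O\cap Z_1)$.
Here we use that a smooth conformal factor does not change the sign of $H$ for a continuous metric.
Let $W$ be the open subset of $K'\times O$ on which $P_1$ is good.
Then $\supp\partial_sP\cap(K\times Z_2)$ is a compact subset of $W$.

We check the remaining hypotheses of Proposition~\ref{corners}.
Along a stratum of codimension $2$ which consists of boundary points of depth $2$ we have $T'=0$, and thus
\[
\theta_{P_s}=2\pi-\angle_{G^\tau}+\angle_{G^\tau+(1-s)\beta T}.
\]
This is nondecreasing in $s$ by assumption (iii) and Lemma~\ref{difference}(a).
On all other edges $\theta_{P_s}=2\pi$.

To check tameness at $z\in Z_2$, let $\psi_0=\sum|x_i|$, summed over the walls through $z$.
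Then $\partial_\nu\psi_0(z)>0$ on each facet across which the metric is continuous at $z$.
By Lemma~\ref{difference}(b) this settles all points except boundary points of depth $1$ or $2$.
At depth $1$ take $\psi_0+\Lambda|x_1|$ with $\Lambda$ large.
At depth $2$ the metric is continuous on each of the four quadrants cut out by $x_1$ and $x_2$.
Let $\psi_1(x_1,x_2)$ be linear on each quadrant and equal to $1$ on the unit vectors orthogonal to the edge in the four half-walls.
A quadrant with angle $\vartheta<\pi$ contributes $\tan(\vartheta/2)>0$ to $\partial_\nu\psi_1$ on its two sides, and $\partial_\nu\psi_1=0$ on the other walls.
So $\psi_0+\Lambda\psi_1$ works for large $\Lambda$.

Proposition~\ref{corners} now changes $\Gamma_\beta$ on a compact subset of $K'\times O$ into a family which satisfies \eqref{star} and is continuous near $K\times Z_2$.

\emph{Step 3: Smoothing and pulling back.}
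By Lemma~\ref{gauge} we make this family continuous, again changing it only on a compact subset of $K'\times O$.
For $\xi\in K_1\setminus\overline{K'}$ it still equals $\Gamma_0=e^{2\phi}G^\tau$.
There we replace $\phi$ by $\beta'(\xi)\phi$, where $\beta'$ vanishes near $K_0$ and equals $1$ outside a compact subset of $K_1\setminus\overline{K'}$.
This preserves $H\ge0$, and it preserves $\scal>\sigma^\tau$ by the choice of $\eta$.

Lemma~\ref{mollify} now gives a family $\hat f$ of smooth metrics on $N$ with $\scal>\sigma^\tau$.
It equals $\Gamma_\beta$ outside the $2\tau$-neighborhood of $\dM$, and it equals $G^\tau$ for $\xi\in K_0$.
Put
\[
f=(\Phi_\tau^*\hat f)|_M .
\]
Then $\scal_f>\sigma$.
By \eqref{outward} we have $\hat f=G^\tau$ near $\Phi_\tau(\dM)$, which gives (a).
On $M\setminus U$ we have $\Phi_\tau=\mathrm{id}$ and $\hat f=G=g$, which gives (b).
For $\xi\in K_0$ we get $f=G=g$, which gives (c).
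\end{proof}

\begin{remark}\label{recover}
With $K\times[0,1]$ as parameter space, Theorem~\ref{master} says that a deformation $G(\xi,s)$ of $g(\xi)$ which satisfies (i)--(iv) is realized near $\dM$ by a deformation in $\RR_{>\sigma}(M)$ supported in $\U$.

Let $\dM$ be smooth, write $g=dt^2+g_t$ near $\dM$, and let $\tr_{g_0}k\le\tr_{g_0}\II_g$.
With $a(s)=\min\{1,2-2s\}$ and $b(s)=\max\{0,1-2s\}$, put
\[
G(s)=dt^2+g_0-2t\big(a\,\II_g+(1-a)k\big)+b\,(g_t-g_0+2t\,\II_g)-(1-b)\,Ct^2g_0
\]
near $\dM$, and join this to $g$ with a cut-off function.
The last term contributes $2(n-1)(1-b)C$ to the scalar curvature along $\dM$, so (iv) holds for large $C$.
The resulting deformation has all the properties listed in \cite[Thm.~3.7]{BH}.
\end{remark}

\begin{remark}
Assumption (iv) is necessary for conclusion (a), and neither (ii) nor (iii) can be omitted.
Take $n=2$ and $\sigma=0$.
By the Gauss--Bonnet theorem, the unit hemisphere cannot be changed into a positively curved disc with the same boundary length and geodesic curvature $1$.
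Likewise, a regular spherical quadrilateral cannot be changed into a positively curved one with geodesic sides and right angles.
Metrics $G$ with these boundary data which satisfy (iv) exist by the construction in the proof of Theorem~\ref{depthtwo}.
\end{remark}

\section{Applications}\label{appl}

\subsection{Gluing along a polyhedral hypersurface}

Extending $f$ by $G$ gives a smoothing theorem for an interface with corners.
One side is not changed at all.

\begin{corollary}
Let $M\subset N$ be a polyhedral domain and let $\sigma\colon N\to\R$ be continuous.
Let $G$ be a family of metrics on $N$ with $\scal_G>\sigma$ outside the interior of $M$, and let $g$ be a family in $\RR_{>\sigma}(M)$.
If (i)--(iii) of Theorem~\ref{master} hold, then there is a family of smooth metrics on $N$ with $\scal>\sigma$ which equals $G$ on $N\setminus M$ and equals $g$ on $M$ outside any given neighborhood of $\dM$.\qed
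\end{corollary}

\subsection{Spaces of metrics with conditions on the faces}

For the rest of the paper $M$ is a connected manifold with corners as in Example~\ref{examples}\ref{mwc}, and $X=M$.
Thus $H$ and $\theta$ are the ordinary mean curvature and dihedral angle.
Let $h$ consist of a smooth function on each facet, and $\alpha$ of a smooth $(0,\pi)$-valued function on each edge.
Superscripts on $\RR_{>\sigma}(M)$ indicate boundary conditions.

To prove that an inclusion $A\subset B$ is a weak homotopy equivalence, we deform each map $g\colon(D^m,\partial D^m)\to(B,A)$, $m\ge0$, into $A$ relative to $\partial D^m$.
We may assume that $g$ maps a neighborhood of $\partial D^m$ into $A$.

Let $\X$ be any set of collections of metrics on the facets.
As a superscript it means that the induced metrics belong to $\X$.
The following extends the corresponding part of \cite[Thm.~4.5]{BH}.

\begin{theorem}\label{depthtwo}
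If $M$ has no corners of codimension $3$, then the inclusion
\[
\RR_{>\sigma}^{\X;\,H=h,\,\theta=\alpha}(M)\hookrightarrow\RR_{>\sigma}^{\X;\,H\ge h,\,\theta\le\alpha}(M)
\]
is a weak homotopy equivalence.
\end{theorem}

\begin{proof}
Let $g$ be as above.
On $K=D^m\times[0,1]$ put $h_s=(1-s)H_g+sh$ and $\alpha_s=(1-s)\theta_g+s\alpha$.
Let $K_0=(D^m\times\{0\})\cup(\partial D^m\times[0,1])$.
By Theorem~\ref{master} it suffices to find a family $G$ with the facet metrics of $g$, with $H_G=h_s$, $\theta_G=\alpha_s$ and $\scal_G>\sigma$ along $\dM$, and with $G=g$ on $K_0$.
We obtain it from $g$ by successively adding tensors which induce zero on the facets.

First add $\chi(x)u(y)\,dx_1dx_2$ near each edge, with $u$ determined by $\theta=\alpha_s$.
The result is positive definite along the edge because $\alpha_s\in(0,\pi)$.
By convexity it is positive definite everywhere if $\chi$ has small support.
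All further terms vanish on the strata along which they are added, so they also preserve positivity if their supports are thin.

Next add $\chi(x)\big(u_1(y)x_1\,dx_2^2+u_2(y)x_2\,dx_1^2\big)$.
By \eqref{LB} there are unique $u_1,u_2$ for which $H=h_s$ holds along the edge on both facets.

Now the error $h_s-H$ on the face $\Sigma_i=\{x_i=0\}$ vanishes on $\partial\Sigma_i$.
Using a fixed collar of $\Sigma_i$ tangent to the other faces, extend it to a function $e_i$ which vanishes on those faces.
Choose a tensor $Q_i$ which is a multiple of $dx_l^2$ near each intersection $\Sigma_i\cap\Sigma_l$ and satisfies $|dx_i|\,\tr_{\Sigma_i}Q_i=-2$ along $\Sigma_i$.
The tensor $\sum_i\chi(x_i)x_ie_iQ_i$ vanishes on $\dM$.
By \eqref{LB}, adding it gives $H=h_s$ everywhere.

So far nothing has changed on $K_0$.
Finally we add $x_1x_2\,dx_1dx_2$ near the edges, and then $-x_i^2g$ near the faces and away from the edges.
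Each is multiplied by a large constant and by a cut-off function which vanishes on $K_0$ and equals $1$ at the points of the stratum where $\scal\le\sigma$.
These terms change neither $H$ nor $\theta$.
They achieve $\scal>\sigma$ along $\dM$ because
\[
L(x_1x_2\,dx_1dx_2)=|dx_1|^2|dx_2|^2-\langle dx_1,dx_2\rangle^2>0,\qquad L(-x_i^2g)=2(n-1)|dx_i|^2>0
\]
on the edges and on the faces, respectively.
\end{proof}

\subsection{Prescribed dihedral angles}

At corners of codimension $3$ the angles cannot change unless the facet metrics do, by Lemma~\ref{difference}(b).
We therefore drop the condition $\X$ and allow corners of any codimension.

\begin{lemma}\label{path}
Any two families $g,G$ in $\RR(M)$ are joined by a path $G_s$ with
\[
\cos\theta_{G_s}=(1-s)\cos\theta_g+s\cos\theta_G ,
\]
which is constant for those $\xi$ with $g(\xi)=G(\xi)$.
\end{lemma}

\begin{proof}
By a partition of unity, choose vector fields $V_i$ with $dx_l(V_i)=\delta_{il}$ along $\Sigma_l$.
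Extend $u_i=\log(|dx_i|_g/|dx_i|_G)$ from $\Sigma_i$ to $M$ by a fixed linear extension operator.
The endomorphism $A\omega=\sum_iu_i\,\omega(V_i)\,dx_i$ of $T^*M$ satisfies $A\,dx_l=u_l\,dx_l$ along $\Sigma_l$.
Define $G_s$ on covectors by
\[
|\omega|^2_{G_s}=(1-s)\,|e^{-sA}\omega|_g^2+s\,|e^{(1-s)A}\omega|_G^2 .
\]
Then $|dx_l|_{G_s}=e^{-su_l}|dx_l|_g$ along $\Sigma_l$.
The claim follows from $\cos\theta=-\langle dx_i,dx_l\rangle/(|dx_i||dx_l|)$.
\end{proof}

\begin{proposition}\label{exchange}
Let $g\colon D^m\to\RR^{H\ge h}_{>\sigma}(M)$ and $G\colon D^m\to\RR(M)$ be continuous, with $\theta_g\le\theta_G$ and with $G=g$ near $\partial D^m$.
Then $g$ can be deformed in $\RR^{H\ge h}_{>\sigma}(M)$, relative to a neighborhood of $\partial D^m$ and keeping $\theta\le\theta_G$, into a family $F$ such that:
\begin{enumerate}[(a)]
\item\label{confZ} $F$ is conformal to $G$ near $D^m\times Z_2$;
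\item\label{dich} there is a compact set $K'\subset D^m$ with $H_F>h$ for $\xi\in K'$ and with $F$ conformal to $G$ on all of $M$ for $\xi\notin K'$.
\end{enumerate}
\end{proposition}

\begin{proof}
For any family of metrics and any $\Lambda$ there is a family of smooth functions $b$, compactly supported near $\dM$, with $|b|\le\frac12$ and $\partial_\nu b>\Lambda$ on all facets.
Indeed, we achieve the inequality on $Z_k$ for $k=n,\dots,1$ by adding terms $\Lambda_k\chi(x)\zeta(y)\ell$, where $\ell=x_i$ if $k=1$.
Such a term vanishes near $Z_{k+1}$, increases $\partial_\nu b$ on $S_k$ by $\Lambda_k\zeta\,\partial_\nu\ell$, and is $C^0$-small if $\chi$ has small support.
For large $\Lambda$, formula \eqref{conformal} shows that multiplication by $e^{-2ub}$, $u\in[0,1]$, raises $H$ by at least $u\Lambda/4$.

Choose cut-off functions $\beta_1,\beta_2$ on $D^m$ which vanish near $\partial D^m$, with $\beta_1=1$ wherever $G\ne g$ and $\beta_2=1$ near $\supp\beta_1$.
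Put $K'=\{\beta_2=1\}$.
For a suitable function $b_1$ as above, $G'=e^{-2\beta_1b_1}G$ has $H\ge h$ for all $\xi$, and $H>h$ where $\beta_1=1$.
Where $\beta_1<1$ it is conformal to $g$.
Next take $b_2$ for the family $g$, with large $\Lambda$.
For small $\eps>0$, the families $\tilde g=e^{-2\eps\beta_2b_2}g$ and $\tilde G=e^{-2\eps\beta_2b_2}G'$ have $H>h$ on $K'$, and $g$ deforms to $\tilde g$ within $\RR^{H\ge h}_{>\sigma}(M)$.

By Lemma~\ref{bump}, a further conformal change of $\tilde G$, compactly supported over the interior of $K'$, achieves $\scal_{\tilde G}>\sigma$ along $\dM$ and keeps $H>h$ on $K'$.
Now apply Proposition~\ref{corners} to the path from $\tilde g$ to $\tilde G$ given by Lemma~\ref{path}.
For $W$ take the product of the interior of $K'$ with a small neighborhood of $Z_2$.
\end{proof}

\begin{theorem}\label{angles}
If $\alpha$ is the system of dihedral angles of some metric on $M$, then the inclusion
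\[
\RR_{>\sigma}^{H\ge h,\,\theta=\alpha}(M)\hookrightarrow\RR_{>\sigma}^{H\ge h,\,\theta\le\alpha}(M)
\]
is a weak homotopy equivalence.
\end{theorem}

\begin{proof}
Let $g$ be a map of pairs as above.
Join it to a fixed metric with angles $\alpha$ by the path $G_s$ of Lemma~\ref{path}.
Choose $\beta\colon D^m\to[0,1]$ which vanishes near $\partial D^m$ and equals $1$ wherever $\theta_g\not\equiv\alpha$.
Then $G=G_\beta$ has angles $\alpha$ and equals $g$ near $\partial D^m$.
The family $F$ from Proposition~\ref{exchange} has angles $\alpha$ by \ref{confZ}.
\end{proof}

\begin{remark}
On a simple convex polytope, Theorem~\ref{angles} turns a metric with $\scal>0$, $H\ge0$ and angles at most the Euclidean ones into such a metric with exactly the Euclidean angles.
This is the matching angle hypothesis of Brendle \cite{Brendle}.
The resulting nonexistence statement is already contained in the dihedral rigidity theorems of \cite{WXY,Bi}.
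\end{remark}

\subsection{Reflection in the faces}

A \emph{reflection structure} on $M$ is an atlas of smooth charts onto relatively open subsets of closed fundamental chambers of finite reflection groups in $O(n)$.
The transition maps are required to extend, near each point, to diffeomorphisms which are equivariant for the stabilizers.
Each edge then has an angle $\alpha\in\{\pi/2,\pi/3,\dots\}$.
A metric is \emph{reflective} if its extension by reflections is smooth in every chart.
Reflective metrics form a nonempty convex set, and they satisfy $\II=0$ and $\theta=\alpha$.
If $M$ is the fundamental chamber of a reflection group acting on a manifold, they are the restrictions of the smooth invariant metrics.

\begin{theorem}\label{reflect}
Let $M$ carry a reflection structure with angles $\alpha$.
Then the inclusion of the space of reflective metrics,
\[
\RR_{>\sigma}^{\mathsf{refl}}(M)\hookrightarrow\RR_{>\sigma}^{H\ge0,\,\theta\le\alpha}(M),
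\]
is a weak homotopy equivalence.
\end{theorem}

\begin{proof}
Let $g$ be a map of pairs as above.
By convexity there is a reflective family $G$ which equals $g$ near $\partial D^m$.
Let $F$ and $K'$ be given by Proposition~\ref{exchange} with $h=0$.
The remaining deformations are stationary near $\partial D^m$ and keep $\theta=\alpha$.

Along each facet let $\nu_+$ be the interior unit normal of $F$, and let $\nu_-$ be the interior unit vector which is reversed by the reflection.
They agree wherever $F$ is conformal to $G$, in particular near $Z_2$ and for $\xi\notin K'$.
The isotopy from the proof of Lemma~\ref{gauge} makes $\nu_-$ the unit normal everywhere and does not change $F$ for $\xi\notin K'$.
After this, the extension of $F$ by reflections in each chart is a continuous piecewise metric whose walls are the mirrors.
Its total mean curvature is $2H_F\ge0$.

The constructions in Lemmas~\ref{bump} and \ref{mollify} are carried out chart by chart.
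With invariant cut-off functions, the radial mollifier, and unit linear forms for all mirrors, they produce invariant functions $\phi$ and invariant metrics $F_u$.
So we obtain a deformation through the metrics $e^{2u\phi}F$ and then $e^{2\phi}F_u$, all with $\scal>\sigma$, which ends at a reflective family.

It remains to check $H\ge0$.
By invariance $\partial_\nu\phi=0$, so the conformal factors do not affect the sign of $H$.
In a chart with mirror $t=0$, the vector $\partial_t$ is normal for each $F_u$.
Hence $\II_{F_u}$ is a positive multiple of the tangential part of $-\partial_tF_u$.
This part vanishes for the reflective metric $F_1$, so $\II_{F_u}$ is a nonnegative multiple of $\II_F$.
For $\xi\in K'$ we have $H_F>0$, and $F_u=F+O(\delta)$ gives $\tr_{F_u}\II_F>0$ for small $\delta$.
For $\xi\notin K'$ the facets of $F$ are totally umbilic by Proposition~\ref{exchange}\ref{dich}, so $\II_F\ge0$.
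In both cases $H_{F_u}\ge0$.
\end{proof}

\begin{remark}
Theorem~\ref{master} holds for all polyhedral domains, but we have proved the homotopy equivalences only for manifolds with corners.
We leave open whether Theorem~\ref{angles} holds for nonsimple polytopes, and whether $H\ge h$ can be replaced there by $H=h$ in the smaller space when corners of codimension $3$ are present.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BH} C.~B\"ar and B.~Hanke, \emph{Boundary conditions for scalar curvature}, in: Perspectives in Scalar Curvature, Vol.~2, World Scientific, 2023, 325--377; arXiv:2012.09127.

\bibitem{Bi} Y.~Bi, \emph{Dihedral rigidity for convex polytopes by smooth approximation}, arXiv:2608.06320.

\bibitem{Brendle} S.~Brendle, \emph{Scalar curvature rigidity of convex polytopes}, Invent. Math. \textbf{235} (2024), 669--708.

\bibitem{BMN} S.~Brendle, F.~C.~Marques and A.~Neves, \emph{Deformations of the hemisphere that increase scalar curvature}, Invent. Math. \textbf{185} (2011), 175--197.

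\bibitem{CL} A.~Carlotto and C.~Li, \emph{Attaching faces of positive scalar curvature manifolds with corners}, arXiv:2308.05409.

\bibitem{Ch} V.~Chernysh, \emph{On the homotopy type of the space $\mathcal R^+(M)$}, arXiv:math/0405235.

\bibitem{F1} H.~Frerichs, \emph{Scalar curvature deformations with non-compact boundaries}, arXiv:2403.03941.

\bibitem{F2} H.~Frerichs, \emph{Boundary flexibility for curvature conditions}, arXiv:2609.14581.

\bibitem{G1} M.~Gromov, \emph{Dirac and Plateau billiards in domains with corners}, Cent. Eur. J. Math. \textbf{12} (2014), 1109--1156.

\bibitem{G2} M.~Gromov, \emph{Metric inequalities with scalar curvature}, Geom. Funct. Anal. \textbf{28} (2018), 645--726.

\bibitem{GL1} M.~Gromov and H.~B.~Lawson, \emph{Spin and scalar curvature in the presence of a fundamental group.~I}, Ann. of Math. \textbf{111} (1980), 209--230.

\bibitem{GL2} M.~Gromov and H.~B.~Lawson, \emph{The classification of simply connected manifolds of positive scalar curvature}, Ann. of Math. \textbf{111} (1980), 423--434.

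\bibitem{HL} S.~He and C.~Li, \emph{Capillary prisms, Coxeter gluing, and the $\pi_2$-systole of $3$-manifolds with positive scalar curvature}, arXiv:2607.12305.

\bibitem{LM} C.~Li and C.~Mantoulidis, \emph{Positive scalar curvature with skeleton singularities}, Math. Ann. \textbf{374} (2019), 99--131.

\bibitem{Miao} P.~Miao, \emph{Positive mass theorem on manifolds admitting corners along a hypersurface}, Adv. Theor. Math. Phys. \textbf{6} (2002), 1163--1182.

\bibitem{Nuchi} H.~Nuchi, \emph{Doubling a cube with positive scalar curvature}, arXiv:1810.01579.

\bibitem{Stein} E.~M.~Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\bibitem{WXY} J.~Wang, Z.~Xie and G.~Yu, \emph{On Gromov's dihedral extremality and rigidity conjectures}, arXiv:2112.01510.

\bibitem{Yu} L.~Yu, \emph{On Riemannian polyhedra with non-obtuse dihedral angles in $3$-manifolds with positive scalar curvature}, arXiv:2201.06059.

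\end{thebibliography}

\end{document}
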